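# The de Rham theorem for domains in Banach spaces without smooth partitions of unity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spaces $\ell^p$ and $L^p$ have no smooth partitions of unity unless $p$ is an even integer. We prove that the de Rham theorem nevertheless holds for *every* open subset of $\ell^p$ for $1\le p<\infty$, of $L^p$ for $1<p<4$, and of any separable $2$-uniformly convex space with the approximation property. Thus the factor map from Souriau's de Rham complex to the singular de Rham complex is a quasi-isomorphism for these domains, and for open subsets of the corresponding Sobolev manifolds of maps. For a domain in an arbitrary separable Banach space, we show that the factor map is surjective on cohomology. An example shows that injectivity requires a hypothesis on the space.

## 1. Introduction

We prove a de Rham theorem in infinite dimensions without partitions of unity.

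A diffeological space $M$ has two de Rham complexes: the complex $\Omega^*(M)$ of Souriau and the singular de Rham complex $A^*_{DR}(S^D_\bullet(M))$ of Kuribayashi [Ku]. The second always computes smooth singular cohomology. The de Rham theorem for differential forms therefore amounts to the assertion that the *factor map*
$$\alpha:\Omega^*(M)\longrightarrow A^*_{DR}(S^D_\bullet(M))$$
is a quasi-isomorphism. In [Ku, Theorem 2.4] this is proved for finite dimensional smooth CW complexes and parametrized stratifolds. It is also the hypothesis under which Chen's iterated integrals are shown there to compute the cohomology of the free loop space.

For infinite dimensional manifolds, the de Rham theorem is known when there are smooth partitions of unity; see [Mi] and [KM, 34.7]. Kihara's smoothing theorems [Ki] make a similar assumption. This excludes many of the simplest examples. By results of Kurzweil [Kz] and Bonic and Frampton [BF], if $p$ is not an even integer, then every $C^\infty$ function with bounded support on $\ell^p$ or $L^p$ vanishes. On $\ell^1$ this holds already for $C^1$ functions. The usual constructions behind the Mayer–Vietoris and Čech–de Rham arguments are then unavailable.

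The closest earlier results are analytic. Lempert [Le] solved the $\bar\partial$-equation on balls in $\ell^1$. Simon [Si] and Patyi and Simon [PS] proved vanishing theorems for real analytic sheaves in spaces with an unconditional basis. Their theorems represent cohomology classes by analytic forms, but do not provide a primitive of a given smooth form. As far as we know, the existence of such primitives is new for all the spaces without smooth bump functions treated below.

Our construction is as follows. Given finite rank operators $T_n$ tending to the identity, we integrate a closed form along the infinite polygon
$$T_nx,\ T_{n+1}x,\ T_{n+2}x,\ \dots\ \longrightarrow\ x .$$
Although the distance to the boundary of the domain need not have a smooth substitute, there is a *smooth* time after which this polygon stays in the domain. The polygon generally has infinite length. We show that the integral and all its derivatives converge after passing to a subsequence which depends on the form.

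Several classical ideas enter the proofs. The reduction to finite dimensional sections goes back to Palais [P1], and the choice of subsequence is in the spirit of the blocking technique of Johnson and Zippin [JZ]. One estimate uses Young's method of removing points from a partition [Y]. The example in Section 5 uses Lindeberg's replacement method, a construction of successive disjoint steps as in [Kz], and the unboundedness of the triangular projection [KP].

## 2. The main results

Banach spaces are real, and *smooth* means $C^\infty$ in the sense of Fréchet. A *domain* is any open subset $U$ of a Banach space $E$. Its plots are the smooth maps from open subsets of Euclidean spaces. Then $\Omega^k(U)$ is the space of smooth maps from $U$ to the bounded alternating $k$-linear forms on $E$, and $H(\alpha)$ is identified with the integration map
$$\mathcal I:H^*(\Omega^*(U))\longrightarrow H^*(U;\mathbb R);$$
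see Appendix A.

A Banach space is *$2$-uniformly convex* if it has an equivalent norm such that, for some $c>0$,
$$\Big\|\frac{x+y}2\Big\|^2+c\|x-y\|^2\le\frac{\|x\|^2+\|y\|^2}{2}.\tag{2.1}$$
We refer to [LT] for the other notions of Banach space theory. The following is the main theorem.

**Theorem 2.1.** *Let $E$ be isomorphic to a complemented subspace of one of the following spaces:*

1. *$\ell^p$, where $1\le p<\infty$;*
2. *a separable $2$-uniformly convex space with the approximation property;*
3. *a reflexive space of cotype $q<4$ with an unconditional finite dimensional decomposition.*

*Then the factor map is a quasi-isomorphism for every domain $U$ in $E$. Equivalently, $\mathcal I$ is an isomorphism in all degrees.*

No condition is imposed on the boundary of $U$ or on the growth of forms. The Haar basis shows that (3) includes $L^p[0,1]$ for $1<p<4$. One half of the conclusion needs only separability.

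**Theorem 2.2.** *For every domain $U$ in a separable Banach space, each class in $H^*(U;\mathbb R)$ is represented by a smooth closed form.*

Theorem 2.1 supplies the hypothesis needed for iterated integrals.

**Corollary 2.3.** *Let $M$ be an open subset of a Banach manifold which is a smooth retract of a domain as in Theorem 2.1. For example, $M$ may be any open subset of $W^{k,p}(S,S')$, where $S,S'$ are closed manifolds, $k$ is a positive integer, $1<p<4$ and $kp>\dim S$.*

(i) *The factor map for $M$ is a quasi-isomorphism.*

(ii) *If $M$ is simply connected with finite Betti numbers, then the iterated integral map of* [Ku, Theorem 2.7],
$$\alpha\circ\mathsf{It}:\Omega^*(M)\otimes\overline B(A)\longrightarrow A^*_{DR}(S^D_\bullet(LM)),$$
*is a quasi-isomorphism.*

The hypothesis on $E$ in Theorem 2.1 cannot be replaced by separability.

**Proposition 2.4.** *There is a contractible domain in a separable Banach space which carries a smooth closed $2$-form that is not exact.*

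*Remark 2.5.* The factor map is always injective on $H^1$ by [Ku, Appendix C]. Thus Theorem 2.2 shows that degree $2$ is the first in which a separable domain can fail the de Rham theorem. We do not decide injectivity for domains in $L^1$, or in $L^p$ when $p>4$ is not an even integer.

Section 3 constructs the smooth stopping time. Theorems 2.1 and 2.2 and Corollary 2.3 are proved in Section 4, and Proposition 2.4 in Section 5. Appendix A compares the definitions of forms, and Appendix B verifies the properties of the spaces in Theorem 2.1 that we use.

## 3. Preliminaries

### 3.1. Limits of smooth maps

Near any given point, finitely many derivatives of a smooth map are bounded. The neighbourhood may depend on the number of derivatives, and our arguments allow for this.

**Lemma 3.1.** *Let $f_n$ be a family of $C^J$ maps from a convex open set in a Banach space to a space of bounded multilinear forms, or to $\mathbb R$. Suppose that their derivatives of order at most $J$ are bounded by $C$. Let $f$ be their limit along an ultrafilter, taken at each point and on each tuple of vectors. Then $f$ is $C^{J-1}$, and $D^jf=\lim D^jf_n$ in the same sense for $j<J$.*

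*Proof.* The inequalities
$$\|D^jf_n(x+h)-D^jf_n(x)-D^{j+1}f_n(x)h\|\le C\|h\|^2\qquad(j\le J-2)$$
and the Lipschitz bound for $D^{J-1}f_n$ pass to the limit. ∎

### 3.2. A smooth stopping time

**Definition 3.2.** An *approximating sequence* on $E$ is a sequence of smooth maps $T_n:E\to E$, $n\ge1$, each with values in a finite dimensional subspace, such that for all $x_0\in E$ and $\varepsilon>0$ there are $n_0$ and $\delta>0$ with
$$\|T_nx-x_0\|<\varepsilon\qquad(n\ge n_0,\ \|x-x_0\|<\delta).$$
We write $G_n$ for the span of the images of $T_1,\dots,T_n$.

Finite rank operators converging strongly to the identity form an approximating sequence.

**Lemma 3.3.** *Every separable Banach space has an approximating sequence.*

*Proof.* Embed $E$ isometrically in $C[0,1]$. Dugundji's extension theorem gives a continuous retraction $\rho:C[0,1]\to E$. Let $P_n$ be the projections of a Schauder basis of $C[0,1]$. Choose a polynomial map $\rho_n:P_nC[0,1]\to E$ which is within $1/n$ of $\rho$ on the ball of radius $n$. Then $T_n=\rho_nP_n|_E$ has the required properties. ∎

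Fix a smooth nondecreasing function $\sigma:[0,1]\to[0,1]$ which is $0$ near $0$ and $1$ near $1$. Put
$$T_t=T_n+\sigma(t-n)(T_{n+1}-T_n)\qquad(n\le t\le n+1).$$

**Lemma 3.4.** *For each domain $U\subset E$ and each approximating sequence, there is a smooth function $\nu:U\to[1,\infty)$ such that $T_tx\in U$ whenever $t\ge\nu(x)$.*

*Proof.* On the finite dimensional space $G_{n+1}\times G_{n+1}$ consider the continuous function $(a,b)\mapsto\operatorname{dist}([a,b],E\setminus U)$. Choose a smooth function $\chi_n$ with values in $[0,1]$ which is $0$ where this distance is $0$, and $1$ where it is at least $1/n$. Put $f_n(x)=\chi_n(T_nx,T_{n+1}x)$.

Each point of $U$ has a neighbourhood on which $f_n\equiv1$ for all large $n$. Hence
$$\nu(x)=1+\sum_{N\ge1}\Big(1-\prod_{n\ge N}f_n(x)\Big)$$
is smooth on $U$. If $f_n(x)=0$, then $\nu(x)\ge n+1$. Thus for $t\ge\nu(x)$ and $n=\lfloor t\rfloor$ we have $f_n(x)\ne0$, and the segment $[T_nx,T_{n+1}x]$ lies in $U$. ∎

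We obtain a smooth map
$$r:U\to U,\qquad r(x)=T_{\nu(x)}x.\tag{3.1}$$
It maps a neighbourhood of each compact set into some $G_n$. The map $(u,x)\mapsto T_{\nu(x)/u}x$, extended by $x$ at $u=0$, is a continuous homotopy from the identity to $r$. This homotopy need not be smooth at $u=0$.

## 4. Proofs

### 4.1. Proof of Theorem 2.2

In view of Lemma 3.3, the theorem is part (i) of the following proposition.

**Proposition 4.1.** *Let $U$ and $r$ be as in (3.1).*

(i) *The map $\mathcal I$ is surjective.*

(ii) *If $\omega$ is closed and $\mathcal I[\omega]=0$, then $r^*\omega$ is exact.*

*Proof.* Put $U_n=U\cap G_n$, and let $C^*$ denote smooth singular cochains. Set
$$\Omega_\infty=\varprojlim\Omega^*(U_n),\qquad C_\infty=\varprojlim C^*(U_n).$$
Since $U_n$ is a closed submanifold of the finite dimensional manifold $U_{n+1}$, the maps in both towers are surjective. The classical de Rham theorem and the Milnor exact sequence show that integration $\Omega_\infty\to C_\infty$ is a quasi-isomorphism.

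Restriction and pullback by $r$ give a commutative diagram
$$\begin{array}{ccccc}
\Omega^*(U)&\longrightarrow&\Omega_\infty&\xrightarrow{\ r^*\ }&\Omega^*(U)\\
\downarrow&&\downarrow{\scriptstyle\simeq}&&\downarrow\\
C^*(U)&\longrightarrow&C_\infty&\xrightarrow{\ r^*\ }&C^*(U).
\end{array}$$
The lower composite is the identity on cohomology, because $r$ is continuously homotopic to the identity. This proves (i). In (ii), the image of $\omega$ in $\Omega_\infty$ is exact, and hence so is $r^*\omega$. ∎

It remains to show that $\omega-r^*\omega$ is exact for a suitable choice of $r$.

### 4.2. Integration along the polygon

**Definition 4.2.** Let $T_n$ be finite rank operators on $E$ converging strongly to the identity. They have *finite $q$-variation* if there is $C$ such that
$$\sum_j\|T_{n_{j+1}}x-T_{n_j}x\|^q\le C\|x\|^q$$
for all $x$ and all $n_1<n_2<\cdots$. The sequence is *admissible* if one of the following holds.

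**(A)** For some integer $m\ge1$ it has finite $m$-variation, and every bounded $k$-linear form $B$ with $1\le k<m$ satisfies
$$\|B(\,\cdot\,,\dots,\cdot\,,(\mathrm{id}-T_n)\,\cdot\,)\|\to0 .$$

**(B)** The $T_n$ are the partial sum projections of an unconditional finite dimensional decomposition, they have finite $q$-variation for some $q<4$, and $T_n^*\to\mathrm{id}$ strongly.

The spaces (1)–(3) of Theorem 2.1 have admissible sequences; see Appendix B. An admissible sequence on $E$, acting diagonally, is admissible on each finite power of $E$.

For a subsequence $n_1<n_2<\cdots$ we write
$$R_N=T_{n_N},\qquad Q_N=R_N-R_{N-1},\qquad R_{N,s}=R_{N-1}+sQ_N\quad(0\le s\le1).$$
The following estimate is the key step.

**Lemma 4.3.** *Let $(T_n)$ be admissible on a Banach space $F$, and let $\beta$ be a smooth $1$-form on a domain $O\subset F$. There is a function $L:\mathbb N\to\mathbb N$ with the following property. If $n_{N+1}\ge L(n_N)$ for all large $N$, then each point of $O$ has a neighbourhood $V$ and constants $N_0,C$ such that*
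$$\sum_{N\ge N_0}|\beta(R_{N,s}x)(Q_Nx)|\le C\qquad(x\in V,\ 0\le s\le1).$$

*Proof.* The set
$$K_n=\{y\in G_n:\ \|y\|\le n,\ \operatorname{dist}(y,F\setminus O)\ge1/n\}$$
is compact. By compactness and admissibility, we can choose $L(n)$ so that the following holds for $y\in K_n$ and $n'\ge L(n)$, where all the vectors $v,h_i$ have norm at most $1$.

- In case (A), $|D^j\beta(y)(h_1,\dots,h_j)(v-T_{n'}v)|\le2^{-n}$ for $0\le j\le m-2$.
- In case (B), $|\beta(y)(v)|\le 2^{-n}$ and $|D^2\beta(y)(v,h_1)(h_2)|\le2^{-n}$ for $v\in\ker T_{n'}$ and $h_1,h_2\in G_n$.

Fix a point of $O$. Choose a ball about it on which the derivatives of $\beta$ are bounded up to order $m$ in case (A), and up to order $3$ in case (B). Put
$$y_N=R_Nx,\qquad x_N=Q_Nx,\qquad h_N=x_{N-1}+sx_N,$$
so that $R_{N,s}x=y_{N-2}+h_N$. Choose a bounded $V$ and $N_0$ so that, for $x\in V$ and $N\ge N_0-2$, the point $y_N$ lies in this ball and in $K_{n_N}$, and $n_{N+1}\ge L(n_N)$. All constants below are independent of $x$ and $s$.

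*Case (A).* Taylor's formula gives
$$\beta(y_{N-2}+h_N)(x_N)=\sum_{j=0}^{m-2}\frac1{j!}D^j\beta(y_{N-2})(h_N,\dots,h_N)(x_N)+O(\|h_N\|^{m-1}\|x_N\|).$$
Since $x_N=(x-R_{N-1}x)-(x-R_Nx)$, the choice of $L$ makes the displayed sum $O(2^{-N})$. The remainders have bounded sum by Hölder's inequality and finite $m$-variation.

*Case (B).* Put $\rho_N=\|x_{N-1}\|+\|x_N\|+\|x_{N+1}\|$ and $g_N=y_{N+1}-y_{N-2}$. Expand to second order at $y_{N-2}$. The term $\beta(y_{N-2})(x_N)$ is $O(2^{-N})$. Moving the base point of the other terms to $y_{N+1}$, we obtain
$$\beta(y_{N-2}+h_N)(x_N)=D\beta(y_{N+1})(h_N)(x_N)+D^2\beta(y_{N+1})(\tfrac12h_N-g_N,h_N)(x_N)+O(2^{-N}+\rho_N^4).$$
The errors have bounded sum. It therefore suffices to bound, uniformly in the signs $\varepsilon_N=\pm1$, the partial sums of the series $\sum\varepsilon_NB(y_{N+1})\gamma_N$ of the two types
$$\begin{aligned}
&d=2:&&B=D\beta,&&\gamma_N=x_{N+i}\otimes x_N,&&i\in\{-1,0\};\\
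&d=3:&&B=D^2\beta,&&\gamma_N=x_{N+i}\otimes x_{N+j}\otimes x_N,&&i,j\in\{-1,0,1\}.
\end{aligned}$$

Let $\operatorname{var}(a,b)$ be the supremum of $\sum_l\|y_{t_{l+1}}-y_{t_l}\|^q$ over increasing sequences of integers in $[a,b]$. For $N_0-1\le a<b$ put
$$\mu(a,b)=\sum_{i=-1}^1\operatorname{var}(a+i,b+i),\qquad
\Gamma_{ab}=\sum_{a<N\le b}\varepsilon_N\gamma_N,\qquad
\Xi_{ab}=B(y_{b+1})\Gamma_{ab}.$$
The function $\mu$ is bounded and superadditive. For $d=3$, averaging over independent signs $\xi_N,\xi'_N$ gives
$$\Gamma_{ab}=\mathbb E\Big[\Big(\sum\varepsilon_N\xi_Nx_{N+i}\Big)\otimes\Big(\sum\xi'_Nx_{N+j}\Big)\otimes\Big(\sum\xi_N\xi'_Nx_N\Big)\Big],$$
and there is an analogous formula with one family of signs for $d=2$. By unconditionality, $\Gamma_{ab}$ is thus an average of elementary tensors whose factors have norm $O(\mu(a,b)^{1/q})$. In particular, $\Xi_{ab}$ is bounded.

For $a<c<b$ we claim that
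$$\Xi_{ab}-\Xi_{ac}-\Xi_{cb}=\big(B(y_{b+1})-B(y_{c+1})\big)\Gamma_{ac}=O\big(\mu(a,b)^{4/q}+2^{-c}\big).\tag{4.1}$$
For $d=3$ this follows because $B$ is Lipschitz. For $d=2$ we have
$$B(y_{b+1})-B(y_{c+1})=D^2\beta(y_c)(y_{b+1}-y_{c+1},\,\cdot\,)+O(\mu(a,b)^{2/q}).$$
Here $y_{b+1}-y_{c+1}\in\ker R_{c+1}$, while the factors of $\Gamma_{ac}$ lie in $R_cF$. The first term therefore contributes $O(2^{-c})$, and (4.1) follows.

Now apply Young's argument. A partition $a=t_0<\dots<t_{l+1}=b$ with $l\ge1$ interior points has an index $i$ with $\mu(t_{i-1},t_{i+1})\le2\mu(a,b)/l$. Start with all integers in $[a,b]$ and remove such points $t_i$ one at a time. Each point is removed once, so (4.1) yields
$$\Big|\sum_{a<N\le b}\Xi_{N-1,N}-\Xi_{ab}\Big|\le C\sum_{l\ge1}l^{-4/q}+C\sum_{c\ge1}2^{-c}.$$
The right side is finite because $q<4$. Since $\Xi_{N-1,N}=\varepsilon_NB(y_{N+1})\gamma_N$, the proof is complete. ∎

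### 4.3. Proofs of Theorem 2.1 and Corollary 2.3

*Proof of Theorem 2.1.* A domain $U$ in a complemented subspace with complement $E'$ is a smooth retract of $U\times E'$. By naturality of $\mathcal I$, we may assume that $E$ has an admissible sequence $(T_n)$. Surjectivity has been proved, and degree $0$ is clear. Let $\omega$ be a closed $k$-form with $k\ge1$ and $\mathcal I[\omega]=0$.

For $j\ge0$, write points of $E^{1+j+k}$ as $\mathbf x=(x,u_1,\dots,u_j,v_1,\dots,v_k)$. Define a $1$-form on $U\times E^{j+k}$ by
$$\beta_j(\mathbf x)(\mathbf x')=D^j\omega(x)(u_1,\dots,u_j)(v_1',v_2,\dots,v_k).$$
Let $L_j$ be given by Lemma 4.3, and choose a subsequence with $n_{N+1}\ge\max_{j\le N}L_j(n_N)$.

Apply the lemma at $(x_0,0,\dots,0)$ and use multilinearity. For each $x_0\in U$ and each $j$, we obtain a neighbourhood of $x_0$ and constants $N_0,C$ such that, on this neighbourhood,
$$\sum_{N\ge N_0}\big|D^j\omega(R_{N,s}x)(R_{N,s}u_1,\dots,R_{N,s}u_j)(Q_Nv_1,R_{N,s}v_2,\dots,R_{N,s}v_k)\big|\le C\prod_i\|u_i\|\prod_i\|v_i\|.\tag{4.2}$$

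Let $R_t$, $\nu$ and $r$ be associated with the approximating sequence $(R_N)$ as in Section 3.2. On the open set $\{\nu<N\}$ define
$$\eta_N(x)(v_2,\dots,v_k)=\int_{\nu(x)}^N\omega(R_tx)(\dot R_tx,R_tv_2,\dots,R_tv_k)\,dt.$$
This is the usual homotopy operator for the smooth homotopy $(u,x)\mapsto R_{(1-u)\nu(x)+uN}\,x$. Indeed, the terms containing $d\nu$ vanish because they insert $\dot R_tx$ twice into $\omega$. Hence
$$d\eta_N=R_N^*\omega-r^*\omega.\tag{4.3}$$

On $\{\nu<N-1\}$, the difference $\kappa_N=\eta_N-\eta_{N-1}$ is given by
$$\kappa_N(x)(v_2,\dots,v_k)=\int_0^1\omega(R_{N,s}x)(Q_Nx,R_{N,s}v_2,\dots,R_{N,s}v_k)\,ds.$$
Differentiate the integrand $j$ times in the directions $u_1,\dots,u_j$. We get one term of the form in (4.2), with $v_1=x$, and $j$ terms of the same form for $D^{j-1}\omega$, with $v_1=u_i$. Consequently, for each $x_0$ and $J$ there are a ball about $x_0$ and constants $N_0,C$ such that
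$$\sum_{N\ge N_0}|D^j\kappa_N(x)(u_1,\dots,u_j)(v_2,\dots,v_k)|\le C\prod_i\|u_i\|\prod_{i\ge2}\|v_i\|\qquad(j\le J)$$
on that ball.

It follows that $\eta_N$ converges, at each point of $U$ and on each tuple of vectors, to a form $\eta$. After shrinking the ball, the derivatives of order at most $J$ of all the $\eta_N$ with $N\geq N_0$ are uniformly bounded on it. Lemma 3.1 shows that $\eta$ is $C^{J-1}$ near $x_0$. Since $x_0$ and $J$ are arbitrary, $\eta$ is smooth.

The same lemma allows passage to the limit in (4.3), giving
$$d\eta=\omega-r^*\omega.$$
By Proposition 4.1 (ii), $r^*\omega$ is exact. Hence so is $\omega$. ∎

*Proof of Corollary 2.3.* If $\pi$ is the retraction, then $M$ is a smooth retract of the domain $\pi^{-1}(M)$. Assertion (i) follows from the naturality of $\alpha$. Theorem 2.7 of [Ku] gives the conclusion of (ii) for every simply connected diffeological space with cohomology of finite type whose factor map is a quasi-isomorphism.

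For the example, embed $S'$ in $\mathbb R^d$. Composition with a tubular retraction makes $W^{k,p}(S,S')$ a smooth retract of a domain in $W^{k,p}(S,\mathbb R^d)$; see [P2]. By a finite partition of unity on $S$, the latter space is complemented in a finite sum of copies of $W^{k,p}(\mathbb R^{\dim S})\cong L^p$. ∎

## 5. A closed form without a primitive

We prove Proposition 2.4. We first construct a function on a ball which increases along paths where a given *global* $1$-form has almost no positive integral.

### 5.1. An averaging lemma

Let $X=\ell^{3/2}$ and $\Lambda=\ell^3=X^*$, with unit vectors $e_n$. Call a $C^7$ function $u:X\times\Lambda\to\mathbb R$ *controlled* if each $x\in X$ is the centre of an open ball $V$ such that the derivatives of $u$ of order at most $7$ are bounded on $V\times\Lambda_0$ for every bounded $\Lambda_0\subset\Lambda$. Let $\operatorname{rad}(x)\in(0,1]$ be the supremum of the radii, at most $1$, of such balls. The function $\operatorname{rad}$ is $1$-Lipschitz.

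For a finite list $\gamma=((s_1,t_1),\dots,(s_k,t_k))$ of pairs of real numbers, put
$$|\gamma|_X=\|(s_i)\|_{3/2},\quad|\gamma|_\Lambda=\|(t_i)\|_3,\quad a(\gamma)=\sum s_it_i,\quad e(\gamma)=\sum(s_i^2+t_i^4).$$
Fix a free ultrafilter on $\mathbb N$. For $|\gamma|_X<\operatorname{rad}(x)$ define
$$M_{x,\lambda}(\gamma)=\lim_{n_1}\cdots\lim_{n_k}\ \mathbb E\,u\Big(x+\sum\varepsilon_is_ie_{n_i},\ \lambda+\sum\varepsilon_it_ie_{n_i}\Big).\tag{5.1}$$
The limits are along the ultrafilter, so only $n_1<\dots<n_k$ matter, and $\mathbb E$ averages over independent signs. Let $\pi_k(r,\tau)$ be the list of $k$ copies of $(rk^{-2/3},\tau r^{-1}k^{-1/3})$. It has $|\cdot|_X=r$, $|\cdot|_\Lambda=\tau/r$, $a=\tau$ and $e=O(k^{-1/3})$.

**Lemma 5.1.** *Suppose that $u$ is controlled and $u(x,\lambda)=0$ whenever $\|\lambda\|\le1$. Then for $0<r\le\operatorname{rad}(0)/3$,*
$$\lim_{k\to\infty}M_{0,0}(\pi_k(r,1))\le0.$$

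*Proof. Step 1.* Fix $(x,\lambda)$ and write $M=M_{x,\lambda}$. Consider lists with $|\gamma|_X\le\frac23\operatorname{rad}(x)$ and with $|\gamma|_\Lambda$ bounded. By Lemma 3.1, $M$ is $C^6$ in the entries. Its derivatives are bounded in the $\ell^{3/2}\times\ell^3$ norm, independently of the length of the list. Moreover, $M$ is unchanged by inserting $(0,0)$ or by changing the sign of one pair.

Put $f(s,t)=M(\gamma,(s,t),\gamma')$. If we insert $k$ copies of $(0,t)$ instead of one, the second derivative at $t=0$ is $kf_{tt}(0,0)$, since the mixed derivatives vanish by symmetry. It is also $O(k^{2/3})$. Thus $f_{tt}(0,0)=0$. As $f$ is even and $|s|t^2\le s^2+t^4$, Taylor's formula gives
$$M(\gamma,(s,t),\gamma')=M(\gamma,\gamma')+st\,m(\gamma\,|\,\gamma')+O(s^2+t^4),$$
where $m(\gamma\,|\,\gamma')=f_{st}(0,0)$.

The function $(s,t)\mapsto m(\gamma,(s,t)\,|\,\gamma')$ is $C^4$ and even. Its second $t$-derivative vanishes at the origin, by differentiating the identity $f_{tt}(0,0)=0$ with respect to the next pair. The same expansion shows that it equals $m(\gamma\,|\,\gamma')+O(|st|+s^2+t^4)$.

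Insert the pairs of a list $\pi$ one at a time. If its entries are nonnegative and $a(\pi)\le1$, we obtain
$$M(\gamma,\pi,\gamma')=M(\gamma,\gamma')+a(\pi)\,m(\gamma\,|\,\gamma')+O\big(a(\pi)^2+e(\pi)\big).\tag{5.2}$$

*Step 2.* Fix $\tau\in[0,1]$. Consider lists $\pi$ with nonnegative entries such that $a(\pi)=\tau$, $|\pi|_X\le\operatorname{rad}(x)/3$, $|\pi|_\Lambda$ stays bounded and $e(\pi)\to0$. For fixed $K$, cut two such lists into $K$ consecutive pieces, each with $a=\tau/K+o(1)$, and exchange the pieces one at a time. By (5.2), the two values of $M$ differ by $O(1/K)+o(1)$.

Hence $M_{x,\lambda}(\pi)$ has a limit $\Phi(x,\lambda,\tau)$, independent of the lists. The rate of convergence depends only on $e(\pi)$ and the bounds used for $u$. The empty list gives $\Phi(x,\lambda,0)=u(x,\lambda)$.

*Step 3.* Suppose that $0<r\le\operatorname{rad}(x)/8$ and $\tau'=\tau-r^{3/2}\ge0$. By definition,
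$$M_{x,\lambda}\big(\pi_k(r,r^{3/2}),\pi_k(r,\tau')\big)=\lim_{n_1}\cdots\lim_{n_k}\mathbb E\,M_{x',\lambda'}(\pi_k(r,\tau')),$$
where $(x',\lambda')$ is the point in (5.1) for the first list. Thus $\|x'-x\|=r$ and $\|\lambda'-\lambda\|=r^{1/2}$.

As $k\to\infty$, the left side tends to $\Phi(x,\lambda,\tau)$. Also $M_{x',\lambda'}(\pi_k(r,\tau'))\to\Phi(x',\lambda',\tau')$ uniformly in these $(x',\lambda')$, because all the points of $X$ used in Step 2 are within $3r$ of $x$. So for each $\varepsilon>0$ we can choose $(x',\lambda')$ with
$$\Phi(x',\lambda',\tau')>\Phi(x,\lambda,\tau)-\varepsilon.$$
The increments can be taken finitely supported beyond any prescribed coordinate.

Start at $(x_0,\lambda_0,\tau_0)=(0,0,1)$. Repeat this step with disjointly supported increments, errors $2^{-j-1}\varepsilon$, and
$$r_j=\min\{\operatorname{rad}(x_j)/8,\ \tau_j^{2/3}\}.$$
Then $\|x_j\|^{3/2}=\|\lambda_j\|^3=1-\tau_j$.

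The process reaches $\tau_j=0$ in finitely many steps. Otherwise $r_j=\operatorname{rad}(x_j)/8$ for all $j$, and $\sum r_j^{3/2}\le1$. The sequence $x_j$ would then converge while $\operatorname{rad}(x_j)\to0$, which is impossible.

At the last step, $\Phi(x_j,\lambda_j,0)=u(x_j,\lambda_j)=0$. Hence $\Phi(0,0,1)\le\varepsilon$ for every $\varepsilon>0$. ∎

### 5.2. Paths with small integral

Let $Y$ be the Banach space of $C^8$ functions $y$ on $\Lambda$ which vanish on the unit ball and satisfy
$$\|y\|=\max_{j\le8}\ \sup_\lambda e^{-\|\lambda\|}\|D^jy(\lambda)\|<\infty.$$
By Taylor's formula, the evaluation map $\delta:\Lambda\to Y^*$ is $C^7$, with derivatives bounded on bounded sets. It vanishes on the unit ball. The closed span $Z$ of its image is separable.

Choose $g\in C_c^\infty(\mathbb R)$ with $g(1)=1$ and $g=0$ on $[-\frac12,\frac12]$. For $\|x\|<\frac12$, define $F(x)\in Y$ by $F(x)(\lambda)=g(\lambda(x))$. Each derivative of $g(\lambda(x))$ grows at most polynomially in $\|\lambda\|$, so $F$ is smooth and each of its derivatives is bounded.

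Let $W=c_0(X)\oplus\ell^1(Z)$ with the maximum norm. On its open ball of radius $\frac12$ put
$$\Theta\big((x_j),(z_j)\big)=\sum_jz_j(F(x_j)).$$
This function is smooth, each of its derivatives is bounded, and $\Theta(0)=0$.

**Lemma 5.2.** *For each $\rho\in(0,\frac12)$ there is $\theta(\rho)>0$ with the following property. Let $\beta$ be a smooth $1$-form on all of $W$ whose derivatives of order at most $7$ are bounded on $\{\|w\|<\rho\}$. For every $\varepsilon>0$ there is a polygonal path $c$ in $\{\|w\|\le\rho/2\}$, from $0$ to a point where $\Theta=\theta(\rho)$, such that $\int_c\beta<\varepsilon$.*

*Proof.* Put
$$r=\rho/6,\qquad b=1+\sup_{\|\lambda\|\le1/r}\|\delta(\lambda)\|,\qquad\theta(\rho)=\rho/(2b).$$
Fix a large integer $K$ and put $t=\theta(\rho)/K$. We construct the path in $K$ stages, using the $j$th copies of $X$ and $Z$ at stage $j$.

Let $w$ be the starting point of that stage. On these copies define
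$$u(x,\lambda)=\beta(w+x)(\delta(\lambda)),\qquad f(x)=\int_0^1\beta(w+sx)(x)\,ds.$$
Since $\beta$ is defined on all of $W$, the function $u$ satisfies the hypotheses of Lemma 5.1, with $\operatorname{rad}(0)\ge\rho/2$. For distinct $n_1,\dots,n_k$, consider
$$x=rk^{-2/3}\sum\varepsilon_ie_{n_i},\qquad\lambda=r^{-1}k^{-1/3}\sum\varepsilon_ie_{n_i}.$$
Then $\|x\|=r$, $\|\lambda\|=1/r$ and $\lambda(x)=1$.

Adding the summands of $x$ one at a time and using the bound on $D^2f$ gives $\mathbb Ef(x)=O(k^{-1/3})$. By Lemma 5.1, we can therefore choose $k$, the indices and the signs so that
$$f(x)+t\,u(x,\lambda)<\varepsilon/(2K).$$
Follow the two segments $w\to w+x\to w+x+t\delta(\lambda)$. The integral of $\beta$ over them is at most $\varepsilon/(2K)+Ct^2b^2$, where $C$ bounds $D\beta$. The function $\Theta$ increases by $t\,g(1)=t$.

The whole path has norm at most $\max\{r,Ktb\}=\rho/2$. Its integral is at most $\varepsilon/2+C\rho^2/(4K)$, which is less than $\varepsilon$ for large $K$. ∎

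### 5.3. Proof of Proposition 2.4

Let $J$ be the disjoint union of finite sets $J_l$, $l\ge1$, whose sizes $n_l$ will be chosen below. Let $E=c_0(J;W)$, which is separable, and let $B$ be its open ball of radius $\frac12$ about $0$.

Choose a smooth function $\varphi$ equal to $0$ on $(-\infty,\frac13]$ and to $1$ on $[\frac23,\infty)$. For $i\in J_l$ and $w\in B$ put $\psi_i(w)=\varphi(l\,\Theta(w_i))$. Identify $J_l$ with $\{1,\dots,n_l\}$ and define
$$\xi_l=\frac1{n_l}\sum_{i\ne k\in J_l}\frac{\psi_i\,d\psi_k}{k-i}.$$
Hilbert's inequality gives
$$\Big|\sum_{i\ne k}\frac{a_ib_k}{k-i}\Big|\le\pi\|a\|_2\|b\|_2\le\pi n_l\|a\|_\infty\|b\|_\infty .$$
Hence each derivative of $\xi_l$ is bounded on $B$ independently of $n_l$.

First choose $c_l>0$ so that the derivatives of $c_l\xi_l$ of order at most $l$ are bounded by $2^{-l}$, whatever $n_l$ is. Then choose $n_l$ so that
$$c_l\,h(n_l)\to\infty,\qquad\text{where}\quad h(n)=\frac1n\sum_{1\le i<k\le n}\frac1{k-i}\sim\log n.\tag{5.3}$$
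The form $\xi=\sum c_l\xi_l$ is smooth on $B$.

For $i\in J_l$ define the open set
$$U_i=\big\{w:\ \|w_k\|<\tfrac12\text{ for }k\in J\setminus\{i\},\quad l\,\Theta(w_k)\notin[\tfrac13,\tfrac23]\text{ for }k\in J_l\setminus\{i\}\big\},$$
and let $U=B\cup\bigcup_iU_i$. This domain is contractible. Indeed, first shrink radially to norm $\frac12$ the coordinate, if any, whose norm exceeds $\frac12$. Then multiply the resulting point by a scalar decreasing from $1$ to $0$.

We have $d\xi_l=0$ on $B\cap U_i$ for $i\in J_l$, and $U_i\cap U_k\subset B$ for $i\ne k$. Therefore
$$\omega=d\xi\ \text{ on }B,\qquad\omega=d\sum_{l'\ne l}c_{l'}\xi_{l'}\ \text{ on }U_i\quad(i\in J_l)$$
defines a smooth closed $2$-form on $U$. The second expression makes sense because it does not involve $w_i$.

Suppose that $\omega=d\eta$ on $U$. The Poincaré lemma gives $\eta-\xi=df$ on $B$. Choose $\rho<\frac12$ and $C$ such that $f$ and the derivatives of $\eta$ of order at most $7$ are bounded by $C$ on $\{\|w\|<\rho\}$. Let $l\ge1/\theta(\rho)$.

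Starting at $0$, we move the coordinates $i=1,\dots,n_l$ of $J_l$ in turn. At the start of stage $i$, the earlier coordinates satisfy $\Theta=\theta(\rho)$ and all the others are zero. The whole affine subspace obtained by varying $w_i$ therefore lies in $U_i$. Apply Lemma 5.2 to the restriction of $\eta$ to this subspace, with $\varepsilon=1/n_l$.

The resulting path $c$ lies in $\{\|w\|\le\rho/2\}$ and satisfies $\int_c\eta<1$. During stage $k$, the function $\psi_k$ goes from $0$ to $1$, while $\psi_i=1$ for $i<k$ and $\psi_i=0$ for $i>k$. The forms $\xi_{l'}$ with $l'\neq l$ vanish along $c$. Thus
$$c_l\,h(n_l)=\int_c\xi=\int_c\eta-\int_cdf\le1+2C$$
for all large $l$. This contradicts (5.3). ∎

## 6. Appendix

### 6.1. Appendix A: Forms and cochains on a domain

A smooth form on a domain $U$ gives a Souriau form by pullback to plots. Conversely, a Souriau form $\omega$ determines an alternating multilinear form $\tilde\omega(x)$ at each point by evaluation on affine plots.

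Near $0$, any plot can be written as
$$P(t)=P(0)+DP(0)t+\sum t_it_jw_{ij}(t)$$
with smooth $w_{ij}$. Replace $t_it_j$ by new variables $u_{ij}$ to obtain a plot $\hat P(t,u)$. The maps $t\mapsto(t,(t_it_j))$ and $t\mapsto(t,0)$ have the same $1$-jet at $0$. Hence $\omega_P(0)=(P^*\tilde\omega)(0)$.

Smooth families of affine plots show that $(x,v_1,\dots,v_k)\mapsto\tilde\omega(x)(v_1,\dots,v_k)$ is smooth along plots. On open subsets of Banach spaces this is equivalent to Fréchet smoothness [KM]. Differentiating once in each $v_i$ shows that $x\mapsto\tilde\omega(x)$ is smooth. Thus the two notions of form agree.

Smooth and continuous singular homology both satisfy Mayer–Vietoris, have compact supports, and are acyclic on convex open sets. They therefore agree on finite unions of convex open sets, and hence on $U$. By [Ku, Theorem 2.4 and Corollary 2.5], integration identifies the singular de Rham cohomology with smooth singular cohomology. Under these identifications, $H(\alpha)=\mathcal I$.

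### 6.2. Appendix B: Admissible sequences

**Lemma 6.1.** *Each of the spaces (1)–(3) in Theorem 2.1 has an admissible sequence.*

*Proof.* (1) Take the coordinate projections and $m=\lceil p\rceil$. They have finite $m$-variation. The rest of (A) is a form of a theorem of Pełczyński [Pe], whose proof we recall.

Let $B$ be $k$-linear with $k<m$, so that $k<p$. Suppose that its norm on $(\ker T_n)^k$ does not tend to $0$. Then there are unit vectors $x_j^1,\dots,x_j^k$, supported in successive blocks indexed by $j$, with $B(x_j^1,\dots,x_j^k)\ge c>0$. Evaluate $B$ on the vectors $\sum_{j\le N}\varepsilon_j^ix_j^i$ and average over signs with $\prod_i\varepsilon_j^i=1$ for each $j$. This gives $cN\le\|B\|N^{k/p}$ for all $N$, which is impossible.

Now fix a large $n_0$ and split each of the first $k-1$ arguments by $T_{n_0}+(\mathrm{id}-T_{n_0})$. For $n\ge n_0$, the term with all arguments in $\ker T_{n_0}$ is small. Every other term is a finite sum of products of a linear functional and a $(k-1)$-linear form whose last argument is $(\mathrm{id}-T_n)\,\cdot\,$. Induction on $k$ proves (A).

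(2) Use a norm satisfying (2.1). The space is reflexive. By Grothendieck's theorem, a separable dual space with the approximation property has the metric approximation property [LT, Theorem 1.e.15]. So there are finite rank contractions $T_n$ converging strongly to the identity.

By reflexivity, $T_n^*\phi\to\phi$ weakly for all $\phi\in E^*$. Since $E^*$ is separable, Mazur's theorem allows us to pass to convex combinations of tails so that also $T_n^*\to\mathrm{id}$ strongly. After passing to a subsequence, $\|T_n-T_nT_{n'}\|\le2^{-n}$ for $n'>n$.

Let $\|x\|\le1$ and $y_j=T_{n_j}x$, where $n_1<n_2<\cdots$. Then $\|y_j\|\le\|\frac12(y_{j+1}+y_{j+2})\|+2^{-j}$. By (2.1),
$$c\|y_{j+2}-y_{j+1}\|^2\le\tfrac12\big(\|y_{j+1}\|^2+\|y_{j+2}\|^2\big)-\|y_j\|^2+3\cdot2^{-j}.$$
The squared norms on the right telescope. Thus (A) holds with $m=2$.

(3) Take the partial sum projections. Reflexivity implies that $T_n^*\to\mathrm{id}$ strongly. For successive blocks $x_j$ of $x$, cotype and unconditionality give
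$$\Big(\sum\|x_j\|^q\Big)^{1/q}\le C\,\mathbb E\Big\|\sum\varepsilon_jx_j\Big\|\le C'\|x\|.$$
Thus (B) holds. ∎
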